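\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\newcommand\Ga{\Gamma}\newcommand\Om{\Omega}\newcommand\FF{\mathbb{F}}\newcommand\ZZ{\mathbb{Z}}
\newcommand\ov{\overline}\newcommand\wt{\widetilde}\newcommand\la{\langle}\newcommand\ra{\rangle}
\newcommand\K{\mathsf{K}}\newcommand\Cy{\mathbf{C}}\newcommand\VV{\mathcal{V}}\newcommand\GG{\mathcal{G}}
\newcommand\Al{\mathcal{A}}\newcommand\A{\mathrm{A}}\newcommand\Sy{\mathrm{S}}\newcommand\M{\mathrm{M}}
\newcommand\Aut{\mathrm{Aut}}\newcommand\End{\mathrm{End}}\newcommand\Cay{\mathrm{Cay}}
\newcommand\GL{\mathrm{GL}}\newcommand\SL{\mathrm{SL}}\newcommand\PSL{\mathrm{PSL}}
\newcommand\PSU{\mathrm{PSU}}\newcommand\Sp{\mathrm{Sp}}\newcommand\PSp{\mathrm{PSp}}
\newcommand\GaL{\Gamma\mathrm{L}}\newcommand\VO{\mathrm{VO}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
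\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Two-geodesic transitive graphs of order $p^n$ with $p\geq5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C25, 20B15, 20B25}
\keywords{2-geodesic transitive graph, affine primitive group, normal cover}

\begin{abstract}
A graph is {\it $2$-geodesic transitive} if its automorphism group is transitive on arcs and on directed induced paths of length two. Huang, Feng, Zhou and Yin listed the graphs of this kind of order $p^n$ with $n\leq3$. We treat all $n$, for every prime $p\geq5$. First we find all examples with a primitive affine group, which solves a problem of Jin for these primes. Besides cycles, complete graphs and Hamming graphs, they are the bilinear forms, alternating forms, affine polar, affine half-spin and affine $E_6$ graphs, and a family built from Veronese maps. We deduce a full list of the locally connected $2$-geodesic transitive graphs of order $p^n$, and show that every other example is a cycle or a normal cover of a complete, Hamming or Veronese graph. For $n=4$ we also determine the covers. Exactly two sporadic graphs occur, of orders $5^4$ and $7^4$.
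\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite, simple and connected. A {\it $2$-geodesic} of a graph $\Ga$ is a path $(u,v,w)$ whose ends are distinct and non-adjacent. For $G\leq\Aut(\Ga)$, we call $\Ga$ {\it $(G,2)$-geodesic transitive} if $G$ is transitive both on the arcs and on the $2$-geodesics, and we omit $G$ when $G=\Aut(\Ga)$. Complete graphs are included. The notion weakens $2$-arc transitivity so as to allow triangles. Devillers, Jin, Li and Praeger~\cite{DJLP13} showed that the neighbourhood of a vertex in such a graph is either connected or a disjoint union of cliques. In the first case $\Ga$ is called {\it locally connected}.

The basic $2$-arc transitive graphs of prime power order are known from the work of Ivanov and Praeger~\cite{IP} and Li~\cite{Li}. For $2$-geodesic transitive graphs, Jin~\cite{Jin17,Jin21} dealt with the quasiprimitive groups that are not affine, and left the following open.

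\begin{problem}[{\cite[Problem 1.4]{Jin17}}]\label{problem}
Classify the $2$-geodesic transitive but not $2$-arc transitive graphs of prime power order whose automorphism group is quasiprimitive of affine type on the vertices.
\end{problem}

Huang, Feng, Zhou and Yin~\cite{HFZY} solved this for the orders $p^n$ with $n\leq3$, where there is no such graph with $p\geq5$, and went on to list all $2$-geodesic transitive graphs of these orders. We know of no classification for larger $n$. The affine case also remains undetermined in the recent reduction theorem of Pan, Wu, Zhang and Zou~\cite[Theorem 1.3]{PWZZ} for order $2p^n$. Our first theorem solves Problem~\ref{problem} for all $n$ when $p\geq5$. Throughout, $q$ denotes a power of $p$.

\begin{theorem}\label{affine}
Let $p\geq5$ be a prime. A graph $\Ga$ of order $p^n$ is $(G,2)$-geodesic transitive for some primitive group $G$ of affine type if and only if it is one of the following:
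\begin{itemize}
\item[(1)] the cycle $\Cy_p$, the complete graph $\K_{p^n}$, or a Hamming graph $H(d,q)$;
\item[(2)] a bilinear forms graph over $\FF_q$, an alternating forms graph on $\FF_q^m$ with $m\geq5$, an affine polar graph $\VO^\pm_{2m}(q)$ with $m\geq3$, the affine half-spin graph of order $q^{16}$, or the affine $E_6$ graph of order $q^{27}$;
\item[(3)] a Veronese graph $\VV(m,s,a)$.
\end{itemize}
For $p\geq5$, the graphs sought in Problem~\ref{problem} are exactly those in {\rm(2)} and {\rm(3)}.
\end{theorem}

Next we drop all assumptions on the group.

\begin{theorem}\label{general}
Let $p\geq5$ be a prime and let $\Ga$ be a graph of order $p^n$.
\begin{itemize}
\item[(1)] $\Ga$ is locally connected and $2$-geodesic transitive if and only if it is $\K_{p^n}$, a complete multipartite graph $\K_{p^i[p^{n-i}]}$, the complement $\ov{H(2,q)}$, a symplectic cover $\mathcal S(2m,q)$ with $m\geq2$, or a graph in Theorem~\ref{affine}\,{\rm(2)}.
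\item[(2)] If $\Ga$ is $2$-geodesic transitive but not locally connected, then it is $\Cy_{p^n}$ or a (possibly trivial) normal cover of a complete graph, a Hamming graph or a Veronese graph.
\end{itemize}
\end{theorem}

For the first order not reached in \cite{HFZY}, we find the covers as well.

\begin{theorem}\label{p4}
Let $p\geq5$ be a prime. A graph of order $p^4$ is $2$-geodesic transitive if and only if it is one of the following:
\begin{itemize}
\item[(1)] $\Cy_{p^4}$, $\K_{p^4}$, $\K_{p[p^3]}$, $\K_{p^2[p^2]}$ or $\K_{p^3[p]}$;
\item[(2)] $H(4,p)$, $H(2,p^2)$, $\ov{H(2,p^2)}$, $\VO_4^+(p)$ or $\VO_4^-(p)$;
\item[(3)] the twisted cubic graph $\VV(2,p,3)$, with $p\equiv2\pmod3$;
\item[(4)] the graph $\GG_p$, with $p=5$ or $7$.
\end{itemize}
\end{theorem}

\noindent{\bf Remark.} The graphs are defined in Sections~\ref{Examples} and \ref{Veronese}. Covers cannot be avoided in Theorem~\ref{general}\,(2). Indeed, the clique complex of a locally disconnected example has a non-trivial free fundamental group, and each characteristic subgroup of $p$-power index gives another example. We do not treat $p=2$ or $3$. For these primes Problem~\ref{problem} stays open and the list must be longer, as the halved cubes and the coset graph of the extended ternary Golay code show. The proofs use the classification of finite simple groups. Lemmas~\ref{index} and \ref{sporadic} rest on inspection of published subgroup tables.

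\medskip

Section~\ref{Prelim} collects the results that we quote, and Sections~\ref{Examples} and \ref{Veronese} describe the graphs. Theorem~\ref{affine} is proved in Section~\ref{AffineProof}, and the other two theorems in Section~\ref{MainProof}.

\section{Preliminaries}\label{Prelim}

From now on $p\geq5$ is a prime. We write $W^\#$ for the set of non-zero vectors of a space $W$, and $\Al^*$ for the unit group of a ring $\Al$. If $N$ is an intransitive normal subgroup of $G\leq\Aut(\Ga)$, then $\Ga_N$ is the quotient graph on the $N$-orbits. If the two graphs have equal valency, $\Ga$ is a {\it normal cover} of $\Ga_N$.

\begin{proposition}[{\cite[Lemma 5.3]{DGLP}}]\label{redu}
Let $\Ga$ be a $(G,2)$-geodesic transitive graph of odd order which is not complete multipartite, and let $N\unlhd G$ be intransitive. Then $N$ is semiregular, $\Ga$ is a normal cover of $\Ga_N$, and $\Ga_N$ is $(G/N,2)$-geodesic transitive.
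\end{proposition}

The last assertion holds because $2$-geodesics lift to $2$-geodesics.

\begin{proposition}[{\cite[Theorem 1.2]{DJLP14}}]\label{scalars}
Let $V$ be an $\FF_p$-space and $H\leq\GL(V)$. If $\Cay(V,S)$ is $(V\rtimes H,2)$-geodesic transitive and is not a cycle, then $\FF_p^*S=S$.
\end{proposition}

\begin{proposition}[{\cite{Gur}, \cite[Theorem 2.2]{Li}}]\label{quasi}
A quasiprimitive group of $p$-power degree is primitive. If it is not affine, then it preserves a product structure $\Delta^d$ with $d\geq1$, and has a unique minimal normal subgroup $T^d$. Here $T$ is $2$-transitive on $\Delta$, and is $\A_{|\Delta|}$, $\PSL(m,s)$ with $|\Delta|=(s^m-1)/(s-1)$, $\PSL(2,11)$ or $\M_{11}$ with $|\Delta|=11$, or $\M_{23}$ with $|\Delta|=23$. Every proper subgroup of $p$-power index in $T$ is maximal.
\end{proposition}

The next lemma is essentially due to Jin~\cite{Jin17,Jin21}.

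\begin{lemma}\label{PA}
Let $\Ga$ be $(G,2)$-geodesic transitive of $p$-power order, with $G$ quasiprimitive and not affine. Then $\Ga$ is complete if $d=1$, and is $H(d,q)$ or $\ov{H(2,q)}$ if $d\geq2$.
\end{lemma}

\begin{proof}
Two vertices are adjacent when the set of coordinates in which they differ lies in a certain family of $j$-sets. Two neighbours of a vertex can differ in exactly $i$ coordinates for each $1\leq i<j$, so $j\leq2$. If $j=2$ and the family has two members, then two neighbours can also differ in at least three coordinates, which is impossible. So $j=1$ or $j=d=2$.
\end{proof}

\begin{proposition}[{Hering, see \cite[Appendix 1]{Lie}}]\label{Hering}
Let $H\leq\GL(m,p)$ be transitive on the non-zero vectors. Then $H\leq\GaL(1,p^m)$, or $m=2$ and a vector stabiliser has order at most $5$, or $H$ has a normal subgroup $\SL(a,q)$ or $\Sp(a,q)$ with $a\geq2$ and $q^a=p^m$.
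\end{proposition}

\begin{proposition}[{Buekenhout \cite{Bue}, see also \cite{FD}}]\label{quadric}
Let $\Theta$ be a spanning set of points of a finite projective space. Suppose that $\Theta$ contains a line, and contains every line that it meets in three points. If $\Theta$ and the lines in it form a non-degenerate polar space, then $\Theta$ is a non-singular quadric.
\end{proposition}

\begin{lemma}\label{semilinear}
Let $\Sigma$ be a proper additive subgroup of $E=\FF_{p^e}$. If $E\setminus\Sigma$ is an orbit of a subgroup of $\GaL(1,E)$, then $\Sigma=0$.
\end{lemma}

\begin{proof}
We may assume $e\geq2$. The subgroup contains at least $(p^e-p^{e-1})/e\geq p^{e/2}$ scalars. These generate the field $E$ and preserve $\Sigma$.
\end{proof}

We turn to groups of Lie type. We regard $\A_5$, $\A_6$, $\PSL(3,2)$, $\PSU(4,2)$, $G_2(2)'$, ${}^2G_2(3)'$ as $\PSL(2,5)$, $\PSL(2,9)$, $\PSL(2,7)$, $\PSp(4,3)$, $\PSU(3,3)$, $\PSL(2,8)$ respectively, $\PSL(4,2)$ as alternating, and ${}^2F_4(2)'$ as sporadic.

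Let $L$ be quasisimple, with $T=L/Z(L)$ of Lie type in characteristic $r$ and $r\nmid|Z(L)|$. Let $U$ be a Sylow $r$-subgroup and $C$ a Cartan subgroup normalising it. Let $R\leq Z(U)$ be a long root subgroup, and put $s=|R|$. A pair of cosets of a parabolic subgroup $M$ is {\it generic} if it corresponds to the double coset $Mw_0M$ of the longest element of the Weyl group. We use the following standard facts; see \cite[Chapters 2 and 3]{GLS}. The fourth and fifth follow from the action of $C$ on root groups and from the order formulae.

\begin{itemize}
\item[(L1)] $C_{\Aut(T)}(U)=Z(U)$ is elementary abelian, and equals $R$ if $r\geq5$.
\item[(L2)] (Tits) If $s\geq4$ and $U\leq Y\leq L$, then $YC=O^{r'}(Y)C=N_L(O^{r'}(Y))$ is parabolic.
\item[(L3)] (Borel--Tits) A group of automorphisms normalising a non-trivial $r$-subgroup normalises a proper parabolic subgroup. If $J$ is parabolic, every Sylow $r$-subgroup containing $O_r(J)$ lies in $J$.
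\item[(L4)] Every $C$-orbit of non-trivial characters of a chief factor of $UC$ in $U$ has length at least $(s-1)/2$.
\item[(L5)] If $s\geq4$ and $M$ is a maximal parabolic subgroup, then more than half of the pairs of cosets of $M$ are generic.
\item[(L6)] (Curtis--Richen) In an irreducible $L$-module of characteristic $r$, the fixed space of $U$ has dimension one over the endomorphism field. An absolutely irreducible module is determined by the stabiliser of this space and the character of $C$ on it.
\end{itemize}

\begin{lemma}\label{index}
Let $T\leq G\leq\Aut(T)$, and let $\kappa$ be the number of $G$-conjugates of long root elements. Let $M$ be the intersection of $T$ with a maximal subgroup of $G$ not containing $T$, and suppose $|T:M|<3\kappa/8$. Then $\kappa=(s-1)|T:N_T(R)|$, and either $M$ is parabolic or, up to automorphisms, one of the following holds:
\begin{itemize}
\item[(a)] $T=\PSL(2,s)$, and $M$ is $\mathrm{PGL}(2,\sqrt s)$, $\A_4$, $\Sy_4$ or $\A_5$;
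\item[(b)] $T=\PSL(3,s)$, and $M$ is of type $\GL(3,\sqrt s)$ or $\mathrm{GU}(3,\sqrt s)$;
\item[(c)] $T=\mathrm P\Om_d^\epsilon(s)$ with $d\geq6$ and $M$ is the stabiliser of a non-singular point, or $(T,M)=(\Om_7(s),G_2(s))$;
\item[(d)] $(T,M)$ is $(\PSL(3,4),\A_6)$, $(\PSU(3,5),\A_7)$, $(\PSU(3,5),\M_{10})$, $(G_2(4),\mathrm J_2)$, $(\PSU(4,3),\PSL(3,4))$ or $(\PSp(4,3),2^4{:}\A_5)$.
\end{itemize}
In {\rm(a)--(d)}, the preimage of $M$ in $L$ has no abelian quotient of order greater than $3$, and $M$ has no subgroup $D$ with $|M:D|\geq6$ and $|T:D|<3\kappa/8$.
\end{lemma}

\begin{proof}
There are $(s-1)|T:N_T(R)|$ long root elements. So $\kappa$ is this number, or twice it if $G$ interchanges root lengths. It follows that $|M|^3\geq|T|$. The possibilities for $M$ are therefore in \cite[Theorems 4, 5 and 7]{AB}, and the list comes from comparing their orders \cite{KL,BHR,Atlas} with $\kappa$. No subgroup qualifies when root lengths are interchanged.

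The closest failures are as follows. The dihedral subgroups of $\PSL(2,s)$, the subgroups $\mathrm O^\pm_{2m}(s)$ of $\Sp(2m,s)$, the non-singular point stabilisers in $\Om_5(s)$ and the subgroups $\SL^\pm(3,s).2$ of $G_2(s)$ have index at least $2\kappa/5$. For $\PSL(2,7)<\PSL(3,4)$, $\Sp(6,2)<\Om_7(3)$ and $\Om_8^+(2)<\mathrm P\Om_8^+(3)$, the ratio $|T:M|/\kappa$ is $120/315$, $3159/7280$ and $28431/72800$.

The structure of the preimages is given in \cite{KL,BHR}. A subgroup $D$ as described needs $|T:M|<\kappa/16$, which leaves only (c) and $M=\mathrm{PGL}(2,\sqrt s)$. In these cases $|M:M'|\leq2$, and every subgroup of $M$ not containing $M'$ has index greater than $3\kappa/(8|T:M|)$; see the minimal degrees in \cite[Table 5.2.A]{KL}.
\end{proof}

\begin{lemma}\label{parabolic}
Let $M$ be a parabolic subgroup as in Lemma~\ref{index}, and suppose that more than two thirds of its cosets contain a long root element. Then $M$ is conjugate to $N_T(R)$, or $T=\PSL(m,s)$ with $m\geq3$ and $M$ is the stabiliser of a point or a hyperplane.
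\end{lemma}

\begin{proof}
The conditions on index and cosets pass to overgroups, so it is enough to consider maximal parabolic subgroups.

In a classical group, a long root element moves a totally singular $j$-space to one meeting it in codimension at most $1$, or at most $2$ in the orthogonal case. It moves a singular point of an orthogonal space to a perpendicular point. The proportion of subspaces so reached is at most $19/35$, unless $j\in\{1,m-1\}$ in the linear case, $j=1$ in the symplectic and unitary cases, or $j=2$ in the orthogonal case.

In an exceptional group, the index bound leaves $N_T(R)$, the other maximal parabolic subgroup of $G_2$, and the subgroups $P_4$ of $F_4$, $P_1$ and $P_6$ of $E_6$, and $P_7$ of $E_7$. In the geometries other than that of $N_T(R)$, a long root element moves a point to a non-generic point ($G_2$), or to an equal or collinear point (the rest). These make up less than half of all points.
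\end{proof}

\section{Examples}\label{Examples}

The graphs $\Cy_n$, $\K_n$, $\K_{m[b]}$ (with $m$ parts of size $b$), $H(d,q)$ (with $d\geq2$) and $\ov{H(2,q)}$ are $2$-geodesic transitive \cite[Section 3]{HFZY}. For $H(d,q)$, the primitive affine group $\FF_q^d\rtimes(\FF_q^*\wr\Sy_d)$ suffices.

\begin{example}\label{classical}
The graphs of Theorem~\ref{affine}\,(2) are the well-known graphs $\Cay(V,S)$ in which $S$ consists of the following vectors; compare \cite{BCN,Lie}:
\begin{itemize}
\item[(i)] the matrices of rank one in $V=\FF_q^{d\times e}$, with $d,e\geq2$;
\item[(ii)] the non-zero decomposable vectors in $V=\bigwedge^2\FF_q^m$;
\item[(iii)] the non-zero singular vectors of a non-degenerate quadratic form on $V=\FF_q^{2m}$;
\item[(iv)] the orbit of a highest weight vector in a half-spin module of $D_5(q)$, or in a $27$-dimensional module of $E_6(q)$.
\end{itemize}
In each case the stabiliser of $S$ in $\GL(V)$ is irreducible, transitive on $S$, and transitive on the ordered pairs of distinct non-adjacent elements of $S$. This is linear algebra in (i) and (ii). In (iii) it follows from Witt's theorem, since there are similarities with every multiplier. In (iv) the group has rank $3$ on the $1$-spaces in $S$. A non-collinear pair is spanned by vectors of two weights $\lambda,\mu$, and some coroot vanishes on $\lambda$ and takes the value $1$ on $\mu$. Together with the scalars, it rescales the two vectors independently.

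Note that $\VO_4^+(q)$ is the bilinear forms graph with $d=e=2$.
\end{example}

\begin{example}\label{symplectic}
Let $\la\,,\ra$ be a symplectic form on $\FF_q^{2m}$. Give $\FF_q^{2m}\times\FF_q$ the product $(x,\alpha)(y,\beta)=(x+y,\alpha+\beta+\la x,y\ra)$. The Cayley graph $\mathcal S(2m,q)$ of this group with respect to $\{(x,0)\mid x\neq0\}$ is the Thas--Somma cover of $\K_{q^{2m}}$; see \cite[Section 12.5]{BCN}. Distinct vertices $(x,0)$ and $(y,0)$ are non-adjacent exactly when $\la x,y\ra\neq0$. The symplectic similarities are transitive on such pairs, so the graph is $2$-geodesic transitive. It is locally connected exactly when $m\geq2$. The graph $\mathcal S(2,p)$ is the one studied in \cite[Section 4]{HFZY}.
\end{example}

\begin{example}\label{G57}
Let $p\in\{5,7\}$. In $\PSL(2,5)$ take subgroups $\A_4$ and $\Sy_3$ meeting in $\ZZ_3$. In $\PSL(2,7)$ take two subgroups $\Sy_4$ meeting in a Sylow $2$-subgroup. By the Schur--Zassenhaus theorem they lift, together with their intersection, to subgroups $A,B$ of $G=\PSL(2,\ZZ/p^2\ZZ)$. No proper subgroup of $G$ maps onto $\PSL(2,p)$ \cite[IV.3.4]{Serre}, so $G=\la A,B\ra$.

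Let $\GG_p$ be the graph on the $p^4$ cosets of $A$, two being adjacent if they meet a common coset of $B$. It is a connected normal cover of $\K_p$. The graph $\GG_5$ is $2$-arc transitive. The graph $\GG_7$ is locally $3\K_2$, and $A$ is regular on the $24$ ordered pairs of non-adjacent neighbours. So both are $2$-geodesic transitive. The first is among the covers classified in \cite{DKX}. The second is a halved graph of an abelian cover of the Heawood graph; compare \cite{CM}.
\end{example}

\section{A family of $2$-geodesic transitive Cayley graphs on $\ZZ_p^n$}\label{Veronese}

Let $m\geq2$, let $\FF_q\subseteq\FF_s$, and let $a$ be an integer, not a power of $p$, with
\[1<a<s-1,\qquad \gcd(a,s-1)=(s-1)/(q-1).\]
The last condition says that $\{t^a\mid t\in\FF_s\}=\FF_q$. Write $a=\sum a_ip^i$ with $0\leq a_i<p$. For $w\in\FF_s^m$, let $w^{(i)}$ be obtained by raising each coordinate to the power $p^i$, and put
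\[\nu(w)=\bigotimes\nolimits_i\,(w^{(i)})^{\otimes a_i}.\]
Let $S=\{\nu(w)\mid w\neq0\}$, and let $V$ be the additive group generated by $S$. We call $\VV(m,s,a)=\Cay(V,S)$ a {\it Veronese graph}.

For example, $\VV(m,q^2,q+1)$ is the Hermitian forms graph, which is $\VO_4^-(q)$ when $m=2$. If $p\equiv2\pmod3$, then $\VV(2,p,3)$ is the Cayley graph of $\FF_p^4$ with respect to the non-zero vectors $(x^3,x^2y,xy^2,y^3)$.

\begin{theorem}\label{ver}
The graph $\VV(m,s,a)$ has order $q^d$ and is locally $v\K_{q-1}$, where
\[d=\prod\nolimits_i\binom{m-1+a_i}{a_i},\qquad v=\frac{s^m-1}{s-1}.\]
It is $(G,2)$-geodesic transitive for a primitive affine group $G$, and it is not a Hamming graph.
\end{theorem}

\begin{proof}
By Steinberg's tensor product theorem, the $\FF_s$-span of $S$ is the irreducible $\SL(m,s)$-module of highest weight $a\omega_1$, of dimension $d$. As $aq\equiv a\pmod{s-1}$, this module has an $\FF_q$-form. After scaling, the form contains the highest weight vector $\nu(e_1)$, and hence $S$. Since $\nu(tw)=t^a\nu(w)$, the group $V$ is an $\FF_q$-space, so it equals this form. A non-zero $\FF_p$-submodule of $V$ contains a vector fixed by $U$. That vector lies in $S$, so $V$ is irreducible over $\FF_p$.

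The group $\GL(m,s)$ is transitive on $S$, and on the pairs $(\nu(w),\nu(w'))$ with $w,w'$ independent. Suppose these pairs are adjacent. Then the graph is complete and $v=(q^d-1)/(q-1)$. The $p$-part of $v-1$ gives $s=q$, so $d=m$ and $a$ is a power of $p$, a contradiction. This proves the claims on the local graph and on $G$. Finally $d\leq\prod(a_i+1)^{m-1}\leq s^{m-1}<v$, so the graph is not $H(v,q)$.
\end{proof}

\section{Proof of Theorem~\ref{affine}}\label{AffineProof}

Let $\Ga=\Cay(V,S)$ be $2$-geodesic transitive under a primitive affine group with translation group $V=\FF_p^n$. Let $H$ be the {\it full} stabiliser of $S$ in $\GL(V)$; it is irreducible. Until the end of the section we assume that
\begin{center}
{\it $\Ga$ is not a cycle, a complete graph, a Hamming graph or a bilinear forms graph.}
\end{center}

Put $S_0=S\cup\{0\}$, which is closed under scalars by Proposition~\ref{scalars}. For $x,y\in S_0$ write $x\perp y$ if $x-y\in S_0$, and call $x,y$ {\it opposite} otherwise. Thus $H$ is transitive on $S$ and on the ordered opposite pairs. For $x\in S$ put
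\[x^\perp=\{y\in S_0\mid x\perp y\},\qquad \Om(x)=S\setminus x^\perp,\qquad k=|S|,\qquad b=|\Om(x)|.\]
A subspace contained in $S_0$ is called {\it singular}.

\begin{lemma}\label{lines}
A subset of $S_0$ containing no opposite pair spans a singular subspace.
\end{lemma}

\begin{proof}
For an opposite pair $(x,y)$ let $\Lambda=\{\lambda\in\FF_p\mid x-\lambda y\notin S_0\}$. This set does not depend on the pair. Using the pairs $(x,\lambda y)$ with $\lambda\in\Lambda$, we see that it is a subgroup of $\FF_p^*$. We claim that $\Lambda=\FF_p^*$.

Suppose $\mu\in\FF_p^*\setminus\Lambda$. Then $(x-\mu y,(1-\mu)y)$ is an opposite pair, so $\mu+(1-\mu)\Lambda=\Lambda$. If $\Lambda\neq1$, its elements sum to $0$, and summing both sides gives $\mu=0$. Hence $\Lambda=1$, and every $2$-space has $0$, $1$, $p$ or $p+1$ of its $1$-spaces in $S_0$. The same then holds for $V\setminus S$.

Let $A$ be either $S_0$ or $V\setminus S$. It spans $V$ by irreducibility. We use the argument of Freiman's theorem on small doubling. The function $\delta(w)=|(A+w)\setminus A|$ is subadditive. For $w\in A$, a count over the $2$-spaces through $w$ gives $\delta(w)<|A|/(p-1)\leq|A|/4$. So $\delta(w)<|A|$ on $A+A+A$, whence $A+A+A\subseteq A-A=A+A$ and $A+A=V$. Therefore
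\[|A|^2=\sum_{w\in V}|A\cap(A+w)|>\tfrac34|A|^2+\tfrac12|A|(|V|-|A|),\]
that is, $|A|>2|V|/3$. This cannot hold for both choices of $A$, and the claim follows.

By the claim, $x\perp y$ implies $\la x,y\ra\subseteq S_0$. If no two of $x,y,z$ are opposite, then $x+y\perp x+z$. So $2x+y+z\in S_0$, and hence $x\perp y+z$. The lemma follows by induction.
\end{proof}

For $x\in S$, the set $X=\{y\in S_0\mid y^\perp\supseteq x^\perp\}$, where $0^\perp=S_0$, is a singular subspace by Lemma~\ref{lines}. Its non-zero vectors are those with $y^\perp=x^\perp$. We call $X$ the {\it ray} of $x$. The sets $X^\#$ partition $S$. Let $q=|X|$ and let $v$ be the number of rays. By a {\it block} we mean a block of $H$ on $S$ other than $S$ itself.

\begin{lemma}\label{density}
\begin{itemize}
\item[(1)] Either $b>\frac{q-1}{q+1}k$, or $b=\frac{v-1}vk$ with $v\geq4$. In particular $b>2k/3$.
\item[(2)] Every block spans a singular subspace. A block properly containing $X^\#$ meets at least $q+1$ rays.
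\item[(3)] Let $W$ be a subspace such that $W^\#$ is a block and $H_W$ induces a subgroup of $\GaL(1,|W|)$ on $W$. Then $W$ lies in a ray.
\end{itemize}
\end{lemma}

\begin{proof}
Let $z\in x^\perp\setminus X$. For $x'\in X$ we have $(z+x')^\perp\cap x^\perp=z^\perp\cap x^\perp$. So the $q$ sets $(z+x')^\perp\cap\Om(x)$ have equal size, and they are disjoint by Lemma~\ref{lines}. Thus
\begin{equation}\label{sun}
0<|z^\perp\cap\Om(x)|\leq b/q.
\end{equation}

(1) If $x^\perp=X$, then $b=(1-1/v)k$. In this case $v\leq3$ would make $V$ the direct sum of the rays, and $\Ga$ a Hamming graph.

Otherwise a maximal singular subspace $Y$ is a union of at least two rays. Put $m=|Y|$ and $a=|x^\perp|=k+1-b$. For $z\in S\setminus Y$ the subspace $z^\perp\cap Y$ meets some ray of $Y$ trivially, so it has order at most $m/q$. Counting the non-opposite pairs in $Y^\#\times(S\setminus Y)$ gives
\[(m-1)(a-m)\leq(k+1-m)(m/q-1),\]
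and so $(q-1)(a-m)<b$. Distinct rays have distinct sets $x^\perp$, so there are $x\in Y^\#$ and $z\in x^\perp\setminus Y$. Then $Y\setminus z^\perp\subseteq x^\perp\cap\Om(z)$, and \eqref{sun} gives $(q-1)m\leq b$. Hence $k<a+b<b(q+1)/(q-1)$.

(2) A block containing an opposite pair would contain some $\Om(x)$, and so more than half of $S$. Thus Lemma~\ref{lines} applies. If a block contains $X^\#$ and a further vector $z$, then the $H_x$-images of $z^\perp\cap\Om(x)$ cover $\Om(x)$. By \eqref{sun}, the orbit $z^{H_x}$ meets at least $q$ rays.

(3) Let $x$ be opposite to some vector of $W$. Then $W\setminus x^\perp$ is an orbit of $H_x\cap H_W$. By Lemma~\ref{semilinear}, $x$ is opposite to all of $W^\#$.
\end{proof}

\begin{lemma}\label{algebra}
Let $\Al$ be a subring of $\End(V)$ which contains $1$, is normalised by $H$, and satisfies $S_0\Al\subseteq S_0$. Then $\Al$ is a field preserving every ray.
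\end{lemma}

\begin{proof}
The ring $\Al$ is semisimple since $H$ is irreducible. Some $x\in S$ generates a simple $\Al$-module, so every $x\in S$ does. Thus $S$ lies in the union of the homogeneous components of $V$.

Suppose there are several components. Then vectors of $S$ in different components are opposite. By transitivity, vectors in the same component are not. So the components are singular and $\Ga$ is a Hamming graph, which is excluded.

Hence $\Al=\End_E(A)$ for a field $E$, with $V=A\otimes_EB$, and $S_0$ is a union of subspaces $A\otimes w$. Here $\dim_EB\geq2$, since $\Ga$ is not complete. If $\dim_EA\geq2$, then some opposite pair has a difference of rank two, and so every opposite pair does. By Lemma~\ref{lines} each subspace $u\otimes B$ is then singular, and $\Ga$ is a bilinear forms graph. So $\Al=E$. Now $E^*\unlhd H$, and Lemma~\ref{density}\,(3) applies to $xE$.
\end{proof}

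In particular, the endomorphisms of $V$ preserving every ray form a field $F$. The kernel of $H$ on the rays is $K=F^*$. Put $f=|F|\geq5$ and $\ov H=H/K$.

Borrowing a word from the theory of buildings, we call $A\leq H$ {\it domestic} if no $A$-orbit on $S$ contains an opposite pair. By Lemma~\ref{lines}, the $\FF_p$-span of a domestic subgroup maps $S_0$ into itself. By Lemma~\ref{algebra}, a domestic normal subgroup therefore lies in $K$. With Lemma~\ref{density}\,(2) we obtain:
\begin{itemize}
\item[(N)] every normal subgroup of $H$ lies in $K$ or is transitive on $S$.
\end{itemize}
For $A\leq C_H(K)$, let $F[A]$ be the $F$-span of $A$ in $\End(V)$. The rest of the proof turns on the following dichotomy.
\begin{itemize}
\item[(D1)] If $A$ is domestic, then $S_0F[A]\subseteq S_0$, and so $F[A]^*\leq H$.
\item[(D2)] Otherwise there is $c\in A$ such that every opposite pair has the form $(x,x^{c'})$ with $c'\in c^H$. In particular $b\leq|c^H|$.
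\end{itemize}

\begin{lemma}\label{almostsimple}
The group $H$ has a unique component $L$. It is transitive on $S$, and $\ov H$ is almost simple with socle $T=L/Z(L)$.
\end{lemma}

\begin{proof}
{\bf Claim 1:} the Fitting subgroup of $H$ is $K$, and $H$ has a component.

Suppose $O_r(H)\not\leq K$ for a prime $r$. By (N), $k=v(q-1)$ is a power of $r$. So $r=2$, $q=p$ and $K\leq Z(H)$. Let $N/K$ be a minimal normal $2$-subgroup of $\ov H$. Then $N$ is transitive on $S$, and $|N/K|=v$. All conjugates of an element $c\in N$ have the same square, so at most two of them lie in any coset of $K$. Now (D2) gives $b\leq2v\leq k/2$, a contradiction.

If $H$ had no component, then $C_H(K)=K$ and $\ov H$ would be cyclic. It would be regular on the rays, giving $H_x=1$, which is absurd.

{\bf Claim 2:} every component $L_1$ is transitive on $S$.

Let $L_1,\dots,L_t$ be the conjugates of $L_1$. Their product is transitive by (N).

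Suppose first that $L_1$ is domestic. The algebras $F[L_i]$ are semisimple and commute with each other. By (D1), the units of their centres generate an abelian normal subgroup of $H$, so each centre is $F$. Hence $F[L_i]=\End_F(A_i)$ with $\dim A_i\geq2$, and $V=A_1\otimes\dots\otimes A_t\otimes B$. Applying idempotents of rank one to a vector of $S$, we find a pure tensor in $S$. Its orbit under $L_1\cdots L_t$ is $S$. So $\dim B=1$, and by (D1) the set $S$ consists of all non-zero pure tensors.

The cases $t\leq2$ are excluded. If $t\geq3$, then two tensors differing in two factors are opposite and have a common neighbour in $S$, while two differing in three factors are opposite and have none. This contradiction shows that $L_1$ is not domestic.

By (D2), $\Om(x)\subseteq\bigcup_ix^{L_i}$. Suppose that $L_1$ has $e>1$ orbits on $S$, and that exactly $j$ of the $L_i$ permute these orbits non-trivially. Then $b\leq(j+1)k/e$. The induced subgroup of $\Sy_e$ has $j\geq1$ non-abelian composition factors. So $e\geq5$, and $4^j$ divides $e!$, whence $e>2j$. Thus $b\leq3k/5$, a contradiction.

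{\bf Claim 3:} there is only one component.

Two components $L_1,L_2$ would be regular on $S$, each being the centraliser of the other in $\mathrm{Sym}(S)$. Then there is no third component, and $K=Z(L_1)$. The elements of $L_1$ and of $L_2$ taking $x$ to a given vector have the same order. As $H_x$ is transitive on $\Om(x)$, all $g\in L_1$ with $x^g\in\Om(x)$ have the same order.

Let $r$ be a prime divisor of $|K|$, odd if possible. A Sylow $r$-subgroup of $L_1$ is non-abelian, and if $r=2$ its centre has order at least $4$. So it is neither cyclic nor quaternion, and some $g\in L_1\setminus K$ has order $r$. This $g$ has an eigenvalue $\mu\in F$. If $x^g\perp x$, then $x^g-\mu x=x^{g'}$ for some $g'\in L_1$. Both $g-\mu$ and $g'$ commute with $L_2$, so they are equal, although $g-\mu$ is singular. Hence $x^{\lambda g}\in\Om(x)$ for all $\lambda\in K$. But $\lambda g$ has order $|K|\neq r$ when $\lambda$ generates $K$, a contradiction.

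Finally, if $C_H(L)\neq K$, then $C_H(L)$ is transitive by (N). It is then isomorphic to $L$, contrary to Claim 3.
\end{proof}

Let $\Theta$ be the set of $1$-dimensional $F$-subspaces in $S_0$. Put $u=|\Theta|=k/(f-1)$ and $z=|Z(L)|$, and let $D$ be the stabiliser of $Fx$ in $T$. Choose a maximal subgroup of $\ov H$ containing the stabiliser of the ray $X$, and let $M_1$ be its intersection with $T$. We record three facts.
\begin{itemize}
\item[(F1)] The preimage of $D$ in $L$ maps onto $F^*$, faithfully on $Z(L)$. Hence $z$ divides $f-1$, and $f-1$ divides $z\exp(D/D')$. Also $z$ divides $u$.
\item[(F2)] $\frac{f-1}{f+1}k<b<k$, and $b$ divides $|H_x|=|\ov H|/u$. In particular $u<3b/8$.
\item[(F3)] Either $D=M_1$ or $|M_1:D|\geq6$.
\end{itemize}
Here (F1) holds because $L$ is transitive on $S$, and because the monomial representation of $L$ induced from $Fx$ has determinant $1$. Fact (F2) follows from Lemma~\ref{density}\,(1), as now $v\geq5$. Fact (F3) is clear if $X\neq Fx$, and otherwise follows from Lemma~\ref{density}\,(2).

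\begin{lemma}\label{sporadic}
The group $T$ is of Lie type, in a characteristic not dividing $z$.
\end{lemma}

\begin{proof}
{\bf Case 1:} $T=\A_m$, with $m\geq7$ and $z\leq2$.

Let $c\in L$ be an element of order $3$ above a $3$-cycle. The group $F[c]^*/K$ has even order and centralises $\ZZ_3\times\A_{m-3}$, whose centraliser in $\Sy_m$ is $\ZZ_3$. So $\la c\ra$ is not domestic, and $u<\frac34\binom m3$ by (D2) and (F2). By \cite[Theorem 5.2A]{DM}, either $D\geq\A_{m-2}$, or $(m,u)$ is $(7,15)$, $(8,15)$ or $(8,35)$. The double cover does not split over $\A_{m-2}$, so (F1) gives $z=1$ in every case. But $\exp(D/D')\leq2$, contrary to (F1).

{\bf Case 2:} $T$ is sporadic, or $L$ is an exceptional cover.

In the latter case, either $3\mid z$ and $T$ is $\A_6$, $\A_7$, $\PSU(4,3)$, $\Om_7(3)$ or $G_2(3)$, or $2\mid z$ and $T$ is $\PSL(3,4)$, $\PSU(6,2)$, $\mathrm{Sz}(8)$, $\Sp(6,2)$, $\Om_8^+(2)$, $G_2(4)$, $F_4(2)$ or ${}^2E_6(2)$. We use the Atlas~\cite{Atlas}.

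For $T\neq\A_6,\A_7$, take $\bar c\in T$ in class $2A$, except that we take $2B$ for $\M_{12}$ and $3A$ for $\PSU(4,3)$ and $G_2(3)$. Let $c\in L$ be a preimage of least order. Then $|c^H|=\varepsilon|\bar c^{\ov H}|$, where $\varepsilon$ is at most the order of $\bar c$. We have $\varepsilon=1$ if this order is prime to $z$. We also have $\varepsilon=1$ if $4\nmid z$ and $T$ is $\M_{12}$, $\M_{22}$, $\mathrm J_2$, HS, Suz, Ru, $\mathrm{Co}_1$, $\PSL(3,4)$ or $G_2(4)$.

The group $F[c]^*/K$ has an element of order at least $4$, and it centralises the image of $C_L(c)$. The centraliser orders in the Atlas show that $\Aut(T)$ has no such element. So $\la c\ra$ is not domestic, and $b\leq|c^H|$.

Now go through the lists of maximal subgroups, using this bound and (F1)--(F3). For $\A_6$ and $\A_7$ use only (F1)--(F3). All the survivors appear in Table~\ref{tab}. There $\ell$ is the largest subdegree of $\ov H$ on $\Theta$; see \cite{BCN,ILLSS,PS}. The action of $\Om_8^+(2)$ is that on the $A_2$-subsystems of $E_8$, with subdegrees $1,81,120,270,648$.

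\begin{table}[ht]
\caption{The remaining candidates in Case 2}\label{tab}
\begin{tabular}{ll|ll}\hline
$T$ & $(u,\ell)$, with $f=5$ & $T$ & $(u,\ell)$, with $f=7$\\ \hline
$\M_{12}$ & $(66,45)$, $(132,90)$ & $\A_6$ & $(6,5)$, $(15,8)$\\
$\M_{22}$ & $(176,105)$ & $\A_7$ & $(21,10)$\\
HS & $(176,175)$, $(1100,672)$, $(1100,630)$ & $\M_{22}$ & $(231,160)$\\
Suz & $(22880,13608)$ & Suz & $(1782,1365)$\\
$\mathrm{Co}_1$ & $(1545600,1111968)$ & O'N & $(122760,58653)$\\
Ru & $(4060,2304)$ & $\PSU(4,3)$ & $(126,80)$, $(162,105)$\\
$\PSL(3,4)$ & $(56,45)$, $(120,56)$ & $G_2(3)$ & $(351,224)$, $(378,208)$\\
$\Sp(6,2)$ & $(28,27)$, $(36,35)$ & &\\
$\Om_8^+(2)$ & $(1120,648)$ & &\\ \hline
\end{tabular}
\end{table}

We have $b=(f-1)\ell$, so $\ell>\frac{f-1}{f+1}u$. Also $x^\perp$ is a union of cosets of $Fx$, so $f$ divides $u-\ell-1$. Only six entries pass both tests.

For $(66,45)$ and $(56,45)$, the relation $\perp$ on $\Theta$ is the triangular graph $T(12)$ or the Gewirtz graph. These have maximal cliques of sizes $3$ and $2$. But by Lemma~\ref{lines}, a maximal clique is a projective space over $F$.

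The other four actions are $2$-transitive, of degrees $176$, $28$, $36$ and $6$. The stabiliser of $Fx$ and $Fy$ is transitive on $F^*x\times F^*y$. So the ratio of its two characters maps the two-point stabiliser in $\ov H$ onto $\ZZ_{f-1}$. These stabilisers are $\A_6.2^2$, $2^4{:}\Sy_5$, $\Sy_4\wr\Sy_2$, and $\A_4$ or $\Sy_4$ respectively, and none has such a quotient.
\end{proof}

We now use the notation $r,s,U,C,R$ of Section~\ref{Prelim}.

\begin{lemma}\label{fixed}
We have $s\geq4$, and $U$ fixes a vector of $S$.
\end{lemma}

\begin{proof}
Let $1\neq c\in R$. If $\la c\ra$ is not domestic, then $u<3\kappa/8$ by (D2) and (F2). In that case $M_1$ is parabolic, by Lemma~\ref{index}, (F1) and (F3).

{\bf Case 1:} $r=p$.

It suffices to show that $H_x$ normalises a proper parabolic subgroup $P$ of $L$. For then $x^P$ is a block, and its span is a singular $P$-submodule, on which a Sylow $p$-subgroup has a non-zero fixed vector. So we may assume that $\la c\ra$ is domestic.

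Some power $\eta$ of $c-1$ satisfies $\eta\neq0=\eta^2$. By (D1) and (L1), $1+\eta\in R$, and $S$ meets $V\eta$. Hence the set $\mathcal F$ of $H$-conjugates $g$ of $1+\eta$ with $x\in V(g-1)$ is non-empty. It lies in $L_x$ and is normalised by $H_x$.

Suppose that two members $g,g'$ of $\mathcal F$ do not generate a $p$-group. Then they lie in opposite root subgroups, and by Dickson's theorem they generate a quotient of some $\SL(2,s_0)$. Since $(g-1)^2=0$, the composition factors of $V$ for this group are trivial or natural. Let $\tau$ be the central involution. The perfect group $\SL(2,s_0)$ acts trivially on $C_V(\tau)$, so $\tau$ acts as $-1$ on $V(g-1)$. But $\tau$ fixes $x$, a contradiction. By the Baer--Suzuki theorem $\la\mathcal F\ra$ is a $p$-group, and (L3) supplies $P$.

{\bf Case 2:} $r\neq p$.

Suppose that $\la c\ra$ is domestic. Then $F[c]^*/K$ is elementary abelian by (L1). As $f-1$ is not prime, $F[c]$ is a field, of degree $d\geq2$ over $F$, and $r=(f^d-1)/(f-1)>2d+1$. On the other hand, $c$ is conjugate in $L$ to each $c^{j^2}$ with $r\nmid j$. This gives $(r-1)/2$ automorphisms of $F[c]$ over $F$, so $r\leq2d+1$, a contradiction.

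Thus $M_1$ is parabolic, and Lemma~\ref{parabolic} applies to it by (D2). Let $P\geq UC$ be its preimage in $L$, and let $B$ be the block $x^P$. Then $|B|=k/|L:P|$, and $k<3\kappa/2$. Consider the monomial representation of $P$ on the external direct sum of the spaces $Fy$ with $y\in B$. It has degree at most $|B|/4$.

If $M_1=N_T(R)$, then $4\leq|B|<3(s-1)/2$. So $s\geq4$, and the degree is less than $(s-1)/2$. By (L4), $U$ acts trivially on $B$.

Otherwise $T=\PSL(m,s)$ with $m\geq3$, and $|B|<3(s^{m-1}-1)/2$. The group $P$ is transitive on the $s^{m-1}-1$ non-trivial characters of $Q=O_r(P)$, so $Q$ acts trivially on $B$. No other conjugate of $P$ contains $Q$, so $Q$ fixes no other vector of $S$. As the span of $B$ is singular, it equals $B\cup\{0\}$. The Levi subgroup $\GL(m-1,s)$ is transitive on $B$.

Suppose that $\SL(m-1,s)$ acts non-trivially on $B$, and put $t=s^{m-2}$. The same count of characters shows that the span of $B$ has dimension at least $t-1$ over $F$. The dimension is also at least $2$, since a cyclic quotient of $\GL(m-1,s)$ of order at least $4$ factors through the determinant. So
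\[|B|\geq5^{\max(2,t-1)}-1\geq\tfrac32(t^2-1)\geq\tfrac32(s^{m-1}-1),\]
a contradiction. Hence $U$ acts trivially on $B$, and $|B|$ divides $s-1$, so that $s\geq5$.
\end{proof}

Let $x\in S$ be fixed by $U$. By (L2), $M=L_xC$ is a proper parabolic subgroup normalised by $H_x$, and $x^M=x^C$ is a block. Put $W=x^M\cup\{0\}$.

\begin{lemma}\label{highest}
The set $W$ is a subspace of $X$, we have $r=p$, and one of the following holds:
\begin{itemize}
\item[(a)] $L$ is $2$-transitive on the cosets of $M$, and $W=X$;
\item[(b)] for each minimal parabolic subgroup $J>UC$ not contained in $M$, the union of the spaces $W^g$ with $g\in J$ is a singular subspace of order $|W|^2$, and $|J:UC|=|W|+1$.
\end{itemize}
\end{lemma}

\begin{proof}
By Sylow's theorem, $W^\#$ is the set of all vectors of $S$ fixed by $U$. Its span is singular, so $W$ is a subspace. The group $M$ induces on $W$ an abelian group transitive on $W^\#$, which is a Singer cycle, and $H_W$ normalises it. By Lemma~\ref{density}\,(3), $W\subseteq X$. If $L$ is $2$-transitive on the cosets of $M$, then $M=L_X$ by maximality, and (a) holds.

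Assume it is not, and take $J$ as in (b). The opposite pairs give a single $H$-orbit of pairs of cosets of $M$, containing more than two thirds of all pairs. We check that this is not the orbit of $(M,Mg)$ for $g\in J$. If $M$ is maximal, this pair is not generic, and we use (L5). Otherwise $\la M,J\ra$ has index at least $5$ in $L$. The $H$-orbit of the pair is a union of at most three $L$-orbits, so it contains at most three fifths of all pairs.

Hence the spaces $W^g$ with $g\in J$ span a singular subspace, which $O_r(J)$ fixes pointwise. By (L3), every vector of $S$ fixed by $O_r(J)$ lies in one of the $W^g$. So they partition their span, and $|J:UC|=1+|W|+\dots+|W|^j$ for some $j\geq1$. As $|J:UC|-1$ is a power of $r$, we get $r=p$ and $j=1$. This is (b).

It remains to exclude (a) with $r\neq p$. Here $T$ has rank one, or $T=\PSL(m,s)$ acts on points or hyperplanes. Let $X=Y_1,\dots,Y_m$ be the rays in the orbit of $X$ under the Weyl group. They represent the $U$-orbits on rays. Let $e=|U|^{-1}\sum_{g\in U}g$. As $\Ga$ is not a Hamming graph, $X$ meets the sum of the other rays non-trivially. Applying $e$, we see that $X$ meets $Y_2e+\dots+Y_me$ non-trivially.

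Put $A=H_X\cap H_{Y_2}$ if $m=2$, and $A=C$ otherwise. Then $A$ commutes with $e$ and is irreducible on each $Y_i$. So $X\cong Y_i$ as $\FF_pA$-modules for some $i>1$. But $A$ is transitive on $X^\#\times Y_i^\#$. For $m=2$ this is transitivity on opposite pairs, and for $m\geq3$ it holds because two diagonal entries of an element of $C$ can be chosen freely. This is a contradiction.
\end{proof}

\begin{lemma}\label{irreducible}
We have $W=Fx$, and $V$ is an absolutely irreducible $FL$-module.
\end{lemma}

\begin{proof}
Write $V$ as a direct sum of irreducible $\FF_pL$-modules $V_i$. By (L6), an element $h\in C$ acts on $C_{V_i}(U)$ as an element of $\End_L(V_i)$. The direct sum of these endomorphisms commutes with $L$ and takes $x$ to $x^h$. So it preserves $S=x^L$ and lies in $C_H(L)=K$. Thus $W=Fx$.

Let $\chi\neq1$ be the character of $C$ on $W$. Over $\ov\FF_p$, the module $V$ is semisimple and generated by $x$. So its irreducible summands are pairwise non-isomorphic, and each has a highest weight line with character $\chi$ and stabiliser containing $M$. In case (a) this stabiliser is $M$, as $\chi\neq1$. In case (b), $O^{p'}(J)$ induces $\SL(2,F)$ on the span of $x^J$. So $\chi$ is non-trivial on $C\cap O^{p'}(J)$, and again the stabiliser is $M$. By (L6) there is only one summand.
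\end{proof}

\begin{proof}[Proof of Theorem~\ref{affine}]
The listed graphs have the required property by Sections~\ref{Examples} and \ref{Veronese}. For the converse we keep the notation above. Let $\lambda=\sum a_i\omega_i$ be the highest weight of $V$, with $0\leq a_i<s$. By Lemma~\ref{irreducible}, $\Theta$ is the set of cosets of $M$.

{\bf Case 1:} Lemma~\ref{highest}\,(a) holds.

Then $T=\PSU(3,s)$ or $\PSL(m,s)$. Suppose $T=\PSU(3,s)$, and let $Y$ be the other ray fixed by $C$. The involutions interchanging $X$ and $Y$ are the antidiagonal matrices with entries $\beta,-1,\beta^{-1}$, where $\beta\in\FF_s^*$. Any two of them differ by a square in $C$. So the images of $x$ under them form a proper subset of $Y^\#$ invariant under $H_x\cap H_Y$. But this group is transitive on $Y^\#$.

Hence $T=\PSL(m,s)$, and up to duality $\lambda=a\omega_1$. As $C$ is transitive on $F^*x$, we have $\{t^a\mid t\in\FF_s^*\}=F^*$. Identifying $x$ with $\nu(e_1)$ identifies $S$ with the set in Section~\ref{Veronese}. Since $\Ga$ is not complete, $a$ is not a power of $p$, and $\Ga=\VV(m,s,a)$.

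\smallskip
From now on Lemma~\ref{highest}\,(b) holds. We claim that two members of $\Theta$ are opposite exactly when they are generic. The generic pairs form one $H$-orbit, so it is enough to show that they are opposite. Suppose they are not. Every point of $\Theta$ outside the largest Bruhat cell lies on a translate of one of the lines in (b), all of whose other points lie in a larger cell. By Lemma~\ref{lines} and downward induction we get $x^\perp=S_0$, which is false.

{\bf Case 2:} $M$ is conjugate to its opposite parabolic subgroup.

The coefficient of the lowest weight is a $U$-invariant linear form $\phi$ on $V$. By the Bruhat decomposition, it is non-zero on $y\in S$ exactly when $(Fx,Fy)$ is generic. So $x^\perp=S_0\cap\ker\phi$. Hence $Fx$ is collinear with one or all points of each line in $\Theta$, and $\Theta$ is a non-degenerate polar space. By Lemma~\ref{lines} and Proposition~\ref{quadric}, it is the quadric of a non-degenerate form $Q$.

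If $\dim_FV$ is odd, then $H$ preserves the square class of $Q(w)$ for all $w\in V$. But $Q(x-\mu y)=\mu Q(x-y)\neq0$ for an opposite pair $(x,y)$ and all $\mu\in F^*$. So the dimension is even, and $\Ga=\VO_{2m}^\pm(f)$. Here $m\geq3$, because $\Theta$ contains lines and $\VO_4^+(f)$ was excluded.

{\bf Case 3:} $M$ is not conjugate to its opposite.

Then $T$ is untwisted, of type $A_m$, $D_m$ with $m$ odd, or $E_6$, and $F=\FF_s$. Let $x_\mu\in S$ have weight $\mu\neq\lambda$ in the Weyl group orbit of $\lambda$. Call $\mu$ generic if $(Fx,Fx_\mu)$ is generic.

If $\mu$ is not generic, then $\lambda-\mu$ is a multiple of a root. Indeed, $x+x_\mu$ then lies in $S$ and has a non-zero component of weight $\lambda$. So $x+x_\mu=x^g$ for a unique $g\neq1$ in the unipotent radical opposite to $M$ in the algebraic group. The subtorus $(\ker(\lambda-\mu))^\circ$ fixes the line of $x+x_\mu$, so it centralises $g$. Hence some root vanishes on this subtorus, as required.

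Fix $i$ with $a_i\neq0$, and let $h(\mu)$ be the coefficient of the simple root $\alpha_i$ in $\lambda-\mu$. On generic weights, $h$ takes its maximum value $h(w_0\lambda)$. Suppose that $a_j\neq0$ for some $j\neq i$. Reflecting $\lambda$ in $\alpha_i$ and then in $\alpha_j$ gives $\mu$ with
\[\lambda-\mu=a_i\alpha_i+(a_j+\epsilon a_i)\alpha_j,\]
where $\epsilon=1$ if the two nodes are adjacent and $\epsilon=0$ otherwise. This is not a multiple of a root, so $\mu$ is generic. But the reflection in the highest root gives a weight with $h\geq a_i+a_j>h(\mu)$, a contradiction.

So $\lambda=a_i\omega_i$. By Lemma~\ref{highest}\,(b), $a_i$ is a power of $p$. After a field twist, which does not change $\Ga$, we have $\lambda=\omega_i$. Since $\Ga$ is not complete, $i$ is not an end node of $A_m$. So there are orthogonal roots $\beta,\gamma$, each with $\alpha_i$-coefficient $1$. Their sum is not a multiple of a root, so $\lambda-\beta-\gamma$ is generic, and $h(w_0\lambda)=2$.

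Now $h(w_0\lambda)$ equals $\min(i,m+1-i)$ for $A_m$, and $(m-1)/2$ for the half-spin weights of $D_m$. For $E_6$ it equals $2$ if $i\in\{1,6\}$, and $6$ if $i\in\{3,5\}$. Therefore $\Ga$ is an alternating forms graph, the affine half-spin graph or the affine $E_6$ graph.

\smallskip
It remains to prove the last assertion. The graphs in (1) are $2$-arc transitive or have the non-affine automorphism group $\Sy_q\wr\Sy_d$. Those in (2) and (3) are non-complete and contain triangles, so they are not $2$-arc transitive. They are not Hamming graphs, by local connectedness or by Theorem~\ref{ver}. They are not $\ov{H(2,q)}$, because $x$ and $-x$ have the same closed neighbourhood in the local graph. By Lemma~\ref{PA}, their automorphism groups are affine.
\end{proof}

\section{Proofs of Theorems~\ref{general} and \ref{p4}}\label{MainProof}

Let $\Ga$ be a $2$-geodesic transitive graph of order $p^n$ which is not complete or complete multipartite, and put $G=\Aut(\Ga)$. Let $N$ be maximal among the intransitive normal subgroups of $G$, and put $\Sigma=\Ga_N$. By Proposition~\ref{redu}, $N$ is a $p$-group and $\Ga$ is a normal cover of $\Sigma$. The group $G/N$ is quasiprimitive, so $\Sigma$ is given by Theorem~\ref{affine} or Lemma~\ref{PA}.

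If $\Sigma$ is not complete, then some $2$-geodesic of $\Ga$ projects to a $2$-geodesic, and hence all of them do. So triangles of $\Sigma$ lift to triangles, and $\Ga$ is locally isomorphic to $\Sigma$.

If $G/N$ is affine with socle $V$, then the preimage $P$ of $V$ is a regular normal subgroup of $G$. We then write $\Sigma=\Cay(V,S)$ and $\Ga=\Cay(P,\wt S)$, where $\wt S=\{\wt x\mid x\in S\}$ and $\wt x$ lies above $x$. We put $\wt0=1$, and let $H\leq\GL(V)$ be the vertex stabiliser $G_1$.

\begin{lemma}\label{nocover}
If $\Sigma$ is $\ov{H(2,q)}$ or a graph in Theorem~\ref{affine}\,{\rm(2)}, then $N=1$.
\end{lemma}

\begin{proof}
Any four vertices of $\ov{H(2,q)}$ have a common neighbour. So its closed walks decompose into triangles, and $N=1$.

In the other cases $G/N$ is affine, and $\wt x\,\wt y=\wt{x+y}$ whenever $x\perp y$. We use only these relations. So if $N\neq1$, we may pass to a quotient of $P$ in which $N$ is central of order $p$. Commutation then defines an alternating $\FF_p$-bilinear form $\beta$ on $V$, which vanishes on non-opposite pairs.

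In each of the graphs, an opposite pair is the pair $(e_{11},e_{22})$ in a space of $2\times2$ matrices whose elements of rank one lie in $S$. From $e_{11}+e_{12}\perp e_{21}+e_{22}$ and $e_{11}+e_{21}\perp e_{12}+e_{22}$ we get $\beta(e_{11},e_{22})\pm\beta(e_{12},e_{21})=0$ for both signs. So $\beta=0$ and $P$ is abelian.

The geometry of singular points and lines over $\FF_q$ is generated, by repeatedly joining collinear points, from $\dim_{\FF_q}V$ points. This is clear for matrices, classical for quadrics, and proved in \cite{BB,CS} for the other geometries. So $P$ is generated by that many subgroups of order $q$. Hence $|P|\leq|V|$, a contradiction.
\end{proof}

\begin{lemma}\label{complete}
Let $\Sigma$ be complete. Then either $\Ga$ is not locally connected, or $\Ga=\mathcal S(2m,q)$ with $m\geq2$. If $G/N$ is affine, then $H$ has a normal subgroup $\SL(a,q)$ or $\Sp(a,q)$ with $a\geq2$ and $q^a=|V|$. The socle of $G/N$ is not $\PSL(2,11)$.
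\end{lemma}

\begin{proof}
Let $b$ be the number of $2$-geodesics extending a given arc of $\Ga$. Two vertices in one $N$-orbit are at distance at least $3$, so there is a geodesic of length $3$. Its ends have disjoint closed neighbourhoods, and each step along it removes $b$ vertices from the closed neighbourhood. Hence $3b\geq|V(\Sigma)|$.

Suppose that $G/N$ has a simple non-abelian socle $T$, as in Proposition~\ref{quasi}. If $T$ is $3$-transitive, then $\Ga$ has no triangles. If $T=\PSL(m,s)$ with $m\geq3$, the bound on $b$ shows that exactly the collinear triples lift to triangles. So $\Ga$ is not locally connected. If $T=\PSL(2,11)$, the bound gives $b=6$, and $\Ga$ is locally the Petersen graph. Such graphs have order $21$, $63$ or $65$ by \cite{Hall}, a contradiction.

Now let $G/N$ be affine. Then $H$ is transitive on $V^\#$, and $|H_x|\geq b\geq|V|/3$. So the last case of Proposition~\ref{Hering} holds. The pairs $(x,y)$ with $\wt x,\wt y$ distinct and non-adjacent form one $H$-orbit. If $H\unrhd\SL(a,q)$ with $a\geq3$, the bound on $b$ shows that these are the independent pairs, and $\Ga$ is not locally connected.

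Let $H\unrhd\Sp(2m,q)$ with $m\geq1$. The bound on $b$ shows that the orbit contains no orthogonal pair. So there is a proper subset $E=-E$ of $\FF_q$, containing $0$, such that
\[\wt x\,\wt y=\wt{x+y}\iff\la x,y\ra\in E.\]
If $\sigma,\tau\in E$ and $\la x,y\ra=1$, then evaluating $\wt x\,\wt{\sigma y}\,\wt{\tau y}$ in two ways shows that $\sigma+\tau\in E$. The group $H$ acts semilinearly on the values of the form, with $\FF_q\setminus E$ as an orbit. By Lemma~\ref{semilinear}, $E=0$. So $\Ga$ is not locally connected if $m=1$.

Let $m\geq2$, and put $\gamma(x,y)=\wt x\,\wt y\,(\wt{x+y})^{-1}$. If $w$ is orthogonal to $x$ and $y$, then $\wt w$ commutes with $\gamma(x,y)$, and $\gamma(x+w,y)=\gamma(x,y)=\gamma(x,y+w)$. Let $\la x,y\ra=\alpha\neq0$, and let $w_1,w_2$ be orthogonal to $x$ and $y$. We may add to $x$ in turn the vectors
\[w_1,\qquad w_2-\alpha^{-1}\la w_1,w_2\ra y,\qquad -w_1-w_2\]
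without changing $\gamma$. So we may add any multiple of $y$, and hence replace $x$ by any $x'$ with $\la x',y\ra=\alpha$. The same holds for $y$. It follows that $\gamma(x,y)=\gamma(\alpha)$ depends only on $\alpha$.

Every vector is orthogonal to some pair with product $\alpha$, so $\gamma(\alpha)$ is central. Associativity gives $\gamma(\alpha+\alpha')=\gamma(\alpha)\gamma(\alpha')$, and $\gamma$ is injective because $E=0$. So $(x,\alpha)\mapsto\gamma(\alpha)\wt x$ is an isomorphism from the group of Example~\ref{symplectic} onto $P$, and $\Ga=\mathcal S(2m,q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
The graphs in (1) are locally connected, and are $2$-geodesic transitive by Section~\ref{Examples}. Conversely, let $\Ga$ and $\Sigma$ be as above. If $\Sigma$ is a cycle, then so is $\Ga$. If $\Sigma$ is a Hamming or Veronese graph, then $\Ga$ is not locally connected, and (2) holds. All other possibilities for $\Sigma$ are covered by Lemmas~\ref{nocover} and \ref{complete}.
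\end{proof}

\begin{proof}[Proof of Theorem~\ref{p4}]
All the listed graphs are $2$-geodesic transitive. Conversely, let $\Ga$ be as above, of order $p^4$ and not a cycle.

{\bf Case 1:} $N=1$.

By Theorem~\ref{affine} and Lemma~\ref{PA}, we only need to find the Veronese graphs of order $p^4$. As $d\geq3$ in Theorem~\ref{ver}, we have $q=p$ and $d=4$. So $m=2$, and the non-zero digits of $a$ are a single $3$ or two $1$s. Since $(s-1)/(p-1)$ divides $a$, all $\log_ps$ digits of $a$ are equal. Thus $(s,a)=(p,3)$ with $p\equiv2\pmod3$, or $(s,a)=(p^2,p+1)$, which gives $\VO_4^-(p)$.

{\bf Case 2:} $N\neq1$ and $G/N$ is affine.

There is no Veronese graph of order less than $p^4$. Indeed, $d=3$ forces $s=p$ and $a=2$, which is not prime to $p-1$. So $V=\FF_p^d$ with $d\in\{2,3\}$. Either $\Sigma=H(d,p)$, or $\Sigma$ is complete and $H\geq\SL(d,p)$ by Lemma~\ref{complete}. In both cases $\wt S\cup\{1\}$ is a union of subgroups of order $p$.

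We claim that $N=\Phi(P)$. This is clear for $H(d,p)$, since then $P$ has $d$ generators. Let $\Sigma$ be complete. If $d=2$, then $P/\Phi(P)$ is a quotient of the $\SL(2,p)$-module induced from a $1$-space of $V$. That module has two composition factors, of dimensions $2$ and $p-1\geq4$, and the claim follows. If $d=3$ and the claim fails, then $P$ is elementary abelian. The element $\wt x+\wt y-\wt{x+y}$ of $N$ is then the same for all independent pairs $(x,y)$. It changes sign with $(x,y)$, so it is zero, and $\wt S$ does not generate $P$. This proves the claim.

Hence $N=\Phi(P)=P'$. If $d=3$, the commutator form on $V$ has a radical of dimension one. If $d=2$, then $P$ has maximal class, and $C_P(P')$ has index $p$. Both conclusions contradict the irreducibility of $H$.

{\bf Case 3:} $N\neq1$ and $G/N$ has a non-abelian socle $Y/N=T^d$.

Suppose that $Y$ centralises every chief factor of $G$ in $N$. Then the last term $Y^\infty$ of the derived series centralises $N$. For the groups of Proposition~\ref{quasi}, $p$ does not divide the order of the Schur multiplier of $T$, so $Y^\infty\cong T^d$. This normal subgroup is not semiregular, so it is transitive on $V(\Ga)$. A vertex stabiliser meets each factor $T$ in a proper subgroup of $p$-power index, which is maximal. It follows that $|V(\Ga)|=|\Delta|^d$ and $N=1$, a contradiction.

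So $T^d$ acts faithfully on a chief factor in $N$. As $\GL(2,p)$ has no non-abelian simple subgroup, $N\cong\ZZ_p^3$, $d=1$ and $\Sigma=\K_p$. By the subgroup structure of $\SL(3,p)$ \cite{BHR}, Proposition~\ref{quasi} and Lemma~\ref{complete}, we have $T=\PSL(2,p)$ with $p\in\{5,7\}$. Moreover $N$ is the irreducible $T$-module of dimension $3$.

For $p=5$ let $B=H_1(\K_5,\FF_5)$. For $p=7$ the lines of the Fano plane lift to triangles, and we let $B$ be the first homology group of the Heawood graph over $\FF_7$. In both cases the cover $\Ga$ is determined by the kernel of a $T$-epimorphism $B\to N$.

The module $B$ has dimension $p+1$. An element of order $p$ acts freely on the vertices and edges of the graph defining $B$, so it has a Jordan block of size $p$ on $B$. It therefore has a block of size at least $5$ on every quotient of dimension $6$. So $N\oplus N$ is not a quotient of $B$, and the kernel is unique. By Example~\ref{G57}, $\Ga\cong\GG_p$.
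\end{proof}

\end{document}
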